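# Persistence and loss of small-scale anisotropy of inertial particle clusters in a random shear flow

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations and experiments show that a mean shear can orient clusters of inertial particles even at scales where the fluid is isotropic. Which particles keep this orientation at vanishing separation, and how fast the others lose it, has been known only from data and approximate theories. Here the question is treated without closure for Stokes particles in a smooth white-in-time flow with uniform shear, caustics included. The small-separation asymptotics of the angular distribution function (ADF) is derived at every Stokes number and shear rate. It is controlled by the phase-space correlation dimension $D$. For any non-zero shear, and all Stokes numbers outside a discrete set, isotropy is recovered if and only if $D\ge3$. The relative anisotropy tends to a non-zero constant for $D<3$, decays as $1/\log(1/r)$ for $D=3$, and decays as $r^{D-3}$ for $3<D<5$. For light particles the limiting ADF is obtained explicitly at arbitrary shear, together with an identity linking its anisotropy to the weakening of clustering.

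## 1 Introduction

Collisions of cloud droplets, sprays and dust depend on how particles are arranged at very small separations. In isotropic flows their pair correlation diverges as $r^{-\alpha}$ (Balkovsky, Falkovich & Fouxon 2001). The white-in-time model is the standard setting for a theory of this effect at finite inertia. There $\alpha$ has been computed perturbatively (Bec et al. 2008), and scale-invariant solutions of the pair equation have been used to describe clustering and caustics together (Gustavsson & Mehlig 2011).

Most flows of interest are sheared. Gualtieri, Picano & Casciola (2009) introduced the ADF and measured it in simulations of homogeneous shear turbulence at five Stokes numbers. For light particles its leading anisotropic component appeared to diverge with the same exponent as the isotropic one, whereas heavy particles became isotropic. Experiments confirmed the preferential orientation (Nicolai et al. 2014).

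The theories known to us are approximate. Alipchenkov & Beketov (2013) used a kinetic closure. Sizov (2012) computed separation rates, but not the pair distribution, in a planar white-in-time shear flow. For settling particles, a power law multiplied by an angular factor was obtained in asymptotic regimes by Rani, Gupta & Koch (2019) and Fouxon, Lee & Lee (2022). On the mathematical side, Baxendale & Stroock (1988) related the mass of close pairs to a moment Lyapunov exponent, and Koralov & Liu (2026) found the asymptotics of invariant densities near repelling surfaces. Neither work concerns the degenerate dynamics of inertial pairs.

The purpose of this paper is to determine the ADF at vanishing separation in the three-dimensional white-in-time model with shear. The main contribution is a criterion for isotropy recovery, with the rate of recovery, that holds at finite inertia (Theorems 1 and 3). For light particles the exponent and the whole angular profile are also derived (Theorem 2).

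## 2 Methodology

The carrier flow is a mean shear $Sx_2e_1$ plus a homogeneous, incompressible, Gaussian fluctuation that is white in time. Velocity differences across a separation $R$ have covariance $2\kappa\,\tilde d(R)\,\delta(t-t')$, where $\tilde d$ is smooth and

$$\tilde d(R)=d(R)+O(|R|^4),\qquad d(R)=4|R|^2I-2R\otimes R .$$

The fluctuating gradients are thus isotropic. The remainder need not be.

The particles obey Stokes drag with relaxation time $\tau_p$, which is our unit of time. The control parameters are the Stokes number $\varepsilon=\kappa\tau_p$ and the shear strength $s=S/\kappa$. Put $A=s\,e_1\otimes e_2$, $W=\dot R$, $Z=R+W$ and $x=(R,Z)\in\mathbb R^6$. A pair is a diffusion whose generator $\tilde L$ is obtained by replacing $d$ with $\tilde d$ in

$$L=L_0+\varepsilon N,\qquad L_0=(Z-R)\cdot\nabla_R,\qquad N=(AR)\cdot\nabla_Z+d(R):\nabla_Z\nabla_Z .$$

The operator $L$ generates the linear system

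$$dR=(Z-R)\,dt,\qquad dZ=\varepsilon AR\,dt+2\sqrt\varepsilon\,(d\Sigma\,R+d\Omega\times R), \tag{1}$$

where the matrix $\Sigma$ and the vector $\Omega$ have independent standard Brownian entries. The matrix noise in (1) has a positive definite covariance. Perturbing its square root writes $\tilde L$, near the origin, as a drift plus a sum of squares of smooth vector fields.

We consider statistically steady conditions. A *steady state* is a non-negative, even, integrable function $P$ on $\{|R|<\rho_0,\ |W|<2\rho_0\}$ that solves $\tilde L^*P=0$ away from the origin and does not vanish identically near it. Pairs with $|W|>\rho_0$ are assumed to contribute a $C^2$ function of $R$ to the spatial pair density. Nothing else is assumed about the large scales.

System (1) satisfies Hörmander's condition on $\mathbb R^6\setminus0$. For $R\ne0$ the noise and its first brackets with the drift span all directions, and for $R=0$ the first and second brackets do. The system is also controllable, because any smooth curve $R(t)$ avoiding the origin is realized by some control. The same holds for the diffusion generated by $L^*-3$. We can therefore use two standard results.

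**(H)** Solutions of an equation satisfying Hörmander's condition are smooth. Their $C^m$ norms on a compact set are bounded by their $L^1$ norm on a neighbourhood, uniformly over families of such operators that are compact in $C^\infty$ (Hörmander 1967).

**(S)** For real $p$, the operator $h\mapsto E[|x_1|^ph(x_1/|x_1|)]$ on $C(S^5)$ is compact and has a simple leading eigenvalue $e^{\Lambda(p)}$. There are smooth, positive, homogeneous functions $f_p$ and $P_p$, of degrees $p$ and $-6-p$, with

$$Lf_p=\Lambda(p)f_p,\qquad L^*P_p=\Lambda(p)P_p .$$

They are the only non-negative homogeneous eigenfunctions of these degrees, up to a factor. The function $\Lambda$ is convex and analytic, $\Lambda(0)=0$, and $\Lambda'(0)=\lim t^{-1}E\log|x_t|$ (Arnold, Oeljeklaus & Pardoux 1986).

For $T$ homogeneous of degree $p$, let $\langle P_p,T\rangle$ be the integral of $P_pT$ over $1<|x|<e$. Since $P_pT$ has degree $-6$, this also equals $\int_{|R|=1}\int P_pT\,dW$. Integration by parts gives $\langle P_p,LT\rangle=\Lambda(p)\langle P_p,T\rangle$.

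**Lemma 1.** *For all $\varepsilon>0$ and $s\in\mathbb R$, $\Lambda'(0)>0$ and $\Lambda$ has exactly one non-zero root $-D$. It satisfies $0<D<6$ and $\Lambda'(-D)<0$. Both $D$ and the normalized $f_{-D}$ are analytic in $(\varepsilon,s)$. Moreover $D\to6$ as $\varepsilon\to\infty$ with $\varepsilon^{1/3}s$ bounded.*

*Proof.* We use subharmonicity, in the spirit of Herman (1983). The shear does not act on $\zeta=R_2+iR_3$, which obeys

$$d\dot\zeta+\dot\zeta\,dt=2i\sqrt\varepsilon\,\zeta\,d\Omega_1+dM .$$

Here $M$ is driven by $\Sigma,\Omega_2,\Omega_3$. Its real and imaginary parts are orthogonal martingales with equal quadratic variation, also conditionally on $\Omega_1$. Start from $\zeta=1$, $\dot\zeta=0$, and let $\zeta^0$ be the solution with $M$ omitted. Given $\Omega_1$, variation of constants makes $\zeta_T$ the end point of such a conformal martingale started at $\zeta^0_T$. Hence $E\log|\zeta_T|\ge E\log|\zeta^0_T|$.

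Write $\dot\zeta^0/\zeta^0=\xi+i\eta$, so that $\log|\zeta^0_T|=\int_0^T\xi\,dt$ and

$$\dot\xi=-\xi-\xi^2+\eta^2,\qquad d\eta=-(1+2\xi)\eta\,dt+2\sqrt\varepsilon\,d\Omega_1 .$$

The half-plane $\xi\ge0$ is invariant. On it $H=\eta^2+2\xi^2+\xi$ has drift at most $4\varepsilon-H$, so the time-averaged laws are tight. No stationary law is carried by $\xi=0$, since that would force $\eta\equiv0$. Therefore $\Lambda'(0)>0$. As $L^*1=3$, we have $\Lambda(-6)=3$, and convexity gives the claims about the root.

Next, the substitution $R=e^{-t/2}\psi(\varepsilon^{1/3}t)$ turns (1) into

$$\psi''=B\psi+2(\Sigma'\psi+\Omega'\times\psi),\qquad B=\tfrac14\varepsilon^{-2/3}I+\varepsilon^{1/3}A ,$$

and $\Lambda(p)=\varepsilon^{1/3}\Lambda_B(p)-p/2$, where $\Lambda_B$ is the exponent of the new system. Changing $B$ adds a constant drift to $\Sigma$. By the Cameron–Martin formula, the operator in (S) is then an entire function of $(p,B)$. Its simple eigenvalue and its eigenfunction are analytic (Kato 1966), and so is the simple root $-D$.

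Finally, let $B$ be a multiple of $e_1\otimes e_2$. Volume is preserved, so $\Lambda_B(0)=\Lambda_B(-6)=0$. The moment $m=E(\psi_2^2+\psi_3^2)$ obeys $m'''\ge cm$, so $\Lambda_B(2)>0$. Convexity and analyticity give $\Lambda_B<0$ on $(-6,0)$. Continuity in $B$ yields the last claim. ∎

The lemma also shows that steady states exist. For $-D<p<0$ we have $\tilde Lf_p\le-cf_p$ in a small ball. A pair released near its centre, and removed on leaving, spends a finite mean time there. Its symmetrized occupation density is a steady state near the origin.

## 3 Results & discussion

The ADF of a steady state is $g(R)=\int P\,dW$. Its components on real spherical harmonics are

$$g_{jm}(r)=\int_{S^2}g(rn)\,Y_{jm}(n)\,dn .$$

Odd sectors vanish, $g_{00}$ is proportional to the radial distribution function, and $Y_{2,-2}\propto n_1n_2$.

Set $\alpha=3-D$, which may be negative. Let $\Psi$ be the restriction to $R=0$, $|Z|=1$ of the function $f_{-D}$ for the *transposed* mean gradient $A^T$, normalized by $\int\Psi=1$. Transposition amounts to swapping two axes, so it does not change $\Lambda$. By Lemma 1, $\Psi$ is a positive density on $S^2$ that is analytic in $(\varepsilon,s)$.

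**Theorem 1.** *For every $\varepsilon>0$, every $s$ and every steady state, there is $c>0$ such that the following hold as $r\to0$.*

*(a) If $\alpha>-2$, then for every even $j\ge2$*

$$r^{\alpha}g_{jm}(r)\to c\,\gamma_j\Psi_{jm},\qquad \gamma_j=(-1)^{j/2}\,\frac{\Gamma\big((j+\alpha)/2\big)}{\Gamma\big((j+3-\alpha)/2\big)} . \tag{2}$$

*If $\alpha<-2$ then $g_{jm}=O(r^2)$, and if $\alpha=-2$ then $g_{jm}=O(r^2\log(1/r))$.*

*(b) If $\alpha>0$, then (2) also holds for $j=0$. Moreover $r^\alpha g(rn)$ converges uniformly to a multiple of a positive function $\Phi(n)$ of unit mean, which depends only on $(\varepsilon,s)$.*

*(c) If $\alpha=0$, then $g(rn)/\log(1/r)$ tends to a positive constant independent of $n$. If $\alpha<0$, then $g(rn)$ itself does.*

For $\alpha>-2$, all anisotropic sectors thus follow one power law, for heavy as well as light particles. Heavy particles become isotropic because the isotropic sector stops following it. Writing $\overline{n_1n_2}=(4\pi)^{-1}\int n_1n_2\Phi\,dn$, we obtain for $\alpha>0$

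$$\overline{n_1n_2}=-\frac{\alpha}{3-\alpha}\int k_1k_2\,\Psi(k)\,dk . \tag{3}$$

In particular $|\overline{n_1n_2}|<\alpha/(6-2\alpha)$, however strong the shear.

*Proof.* We first show that, for some $c_0>0$,

$$\rho^{6-D}P(\rho x)\to c_0P_{-D}(x)\quad\text{in }C^\infty_{\rm loc}(\mathbb R^6\setminus0)\ \text{ as }\rho\to0 . \tag{4}$$

*Step 1: compactness.* In the variable $x/\rho$ the generator is $L+O(\rho^2)$, in $C^\infty_{\rm loc}$. A non-negative solution $Q$ of its adjoint equation is an excessive measure for the process killed outside an annulus. For a compact set $K$ and an open set $O$ in $\mathbb R^6\setminus0$, this gives

$$\int_OQ\ge\int_KQ(x)\,\mathrm{Prob}_x(x_1\in O,\ \text{not killed})\,dx\ge c\int_KQ .$$

The last inequality is uniform for small $\rho\ge0$, by controllability, the support theorem and continuous dependence on $(x,\rho)$. With (H), the solutions normalized on a fixed shell are precompact in $C^\infty_{\rm loc}$.

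*Step 2: classification of limits.* Consider the cone of non-negative solutions of $L^*Q=0$ on $\mathbb R^6\setminus0$. We follow a classical argument for periodic operators (Agmon 1984). The cone has a compact base by Step 1. Its non-zero elements are strictly positive, by controllability of the adjoint diffusion. Compactness and dilation invariance then give $Q(\sigma x)\le C_\sigma Q(x)$ for every $\sigma>0$.

An extremal $Q$ is therefore proportional to its dilates, hence homogeneous. By (S) it is a multiple of $P_0$ or $P_{-D}$. By the Krein–Milman theorem these two functions generate the cone.

*Step 3: exclusion of $P_0$.* Let $\chi$ be a smooth function of $\log|x|$, equal to $0$ near the origin and to $1$ near infinity. For $p\in\{0,-D\}$ define $J_p(Q)=\int Q\,L(f_p\chi)\,dx$. On the cone this does not depend on $\chi$. We have

$$L(f_p\chi)=\chi'\,L(f_p\log|x|)+\chi''\,T$$

with $T$ homogeneous of degree $p$. Differentiating $Lf_p=\Lambda f_p$ in $p$ then gives $J_p(P_p)=\Lambda'(p)\langle P_p,f_p\rangle\ne0$. Also $J_0(P_{-D})=0$, because dilating $\chi$ by $\rho$ multiplies it by $\rho^D$.

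For the steady state, the flux $\int P\,\tilde L[\chi(x/\rho)]\,dx$ is independent of $\rho$. It is bounded by a constant times the mass of a shell of radius $\rho$, so it vanishes. Every limit $Q$ thus has $J_0(Q)=0$, and

$$P(\rho x)=m(\rho)\,\big(P_{-D}(x)+o(1)\big)$$

for some $m(\rho)>0$.

*Step 4: the amplitude.* Put

$$w(\rho)=\int P\,L[f_{-D}\,\chi(x/\rho)]\,dx=\rho^{6-D}m(\rho)\big(J_{-D}(P_{-D})+o(1)\big).$$

For $\rho/2\le\rho'\le\rho$, the equation $\tilde L^*P=0$ gives

$$w(\rho)-w(\rho')=\int P\,(L-\tilde L)\big[f_{-D}\,(\chi(x/\rho)-\chi(x/\rho'))\big]dx=O(\rho^2)\,w(\rho).$$

The errors are summable over dyadic scales, so $w$ has a finite non-zero limit. This proves (4).

*Step 5: integration over velocities.* By (4), derivatives of $P$ of order $l$ are $O(|x|^{-3-\alpha-l})$.

- For $\alpha>0$, substitute $W=rW'$. Dominated convergence gives $r^\alpha g(rn)\to c_0\int P_{-D}(n,W')\,dW'$, uniformly in $n$.
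- For $\alpha=0$, the range $r\ll|W|\ll1$ gives $g\sim c_0\log(1/r)\int_{|W|=1}P_{-D}(0,W)$.
- For $\alpha<0$, the bound $|W|^{-3-\alpha}$ is locally integrable, so $g(rn)\to g(0)\in(0,\infty)$.

For $j\ge2$, the constant and linear Taylor terms in $R$ are orthogonal to $Y_{jm}$. Hence

$$\Big|\int Y_{jm}(n)\,P(rn,W)\,dn\Big|\le C\min\big(r^{-3-\alpha},\,r^2|W|^{-5-\alpha}\big).$$

The fast pairs add $O(r^2)$. This gives the bounds for $\alpha\le-2$. For $\alpha>-2$ it gives $r^\alpha g_{jm}\to c_0a_{jm}$, where

$$a_{jm}=\int dW\int Y_{jm}(n)\,P_{-D}(n,W)\,dn .$$

*Step 6: self-duality.* Let $F(k,q)$ be the Fourier transform of $P_{-D}$ in $(R,W)$. It is homogeneous of degree $-D$ and smooth away from $0$. The equation $L^*P_{-D}=0$ holds across the origin, since no distribution supported there has degree $D-6>-6$. Using $q\cdot d(R)q=R\cdot d(q)R$, its transform is

$$(k-q)\cdot\nabla_qF+\varepsilon\big[(A^Tq)\cdot\nabla_kF+d(q):\nabla_k\nabla_kF\big]=0 .$$

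This is $LF=0$ with $(R,Z,A)$ replaced by $(q,k,A^T)$. By simplicity of the eigenvalue, $F$ is a multiple of the corresponding $f_{-D}$. Testing with a Gaussian shows that the multiple is positive. Therefore $F(k,0)=c_1|k|^{-D}\Psi(k/|k|)$ with $c_1>0$.

Now apply Parseval's identity to $P_{-D}$ and the test function $|R|^jY_{jm}\,e^{-|R|^2/2-\delta|W|^2}$, and let $\delta\to0$. The function $|R|^jY_{jm}e^{-|R|^2/2}$ is its own transform, up to the factor $(2\pi)^{3/2}(-i)^j$. On the Fourier side the limit is dominated by $|k|^{j-D}e^{-|k|^2/2}$, which is integrable because $j+\alpha>0$. The two radial integrals are Gamma functions, and give

$$a_{jm}=(2\pi)^{-3/2}\,2^{\alpha-3/2}\,c_1\,\gamma_j\Psi_{jm}.\qquad∎$$

Theorem 1 does not yet show that $\Psi$ is anisotropic. For this we turn to light particles.

Let $a(n)=An-(n\cdot An)n$, and let $a^T$ be the same field built from $A^T$. Let $\nu$ be the probability density on $S^2$ that solves

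$$4\Delta\nu+\mathrm{div}(\nu\,a^T)=0,\qquad\text{and put}\qquad \lambda_s=6-s\int k_1k_2\,\nu\,dk .$$

Physically, $\nu$ is the steady law of the direction of a passive scalar gradient, and $\kappa\lambda_s$ is the growth rate of that gradient. Multiplying the equation by $\log\nu$ and using $\mathrm{div}\,a^T=-3sk_1k_2$ gives

$$\lambda_s=6+\frac43\int\frac{|\nabla\nu|^2}{\nu}\,dk . \tag{5}$$

This is a Fisher-information identity of a known type (see Bedrossian, Blumenthal & Punshon-Smith 2022). For $s\neq0$ the density $\nu$ is not constant, so $\lambda_s>6$.

**Theorem 2.** *Fix $s\ne0$. As $\varepsilon\to0$,*

$$\alpha=\frac{240\,\varepsilon}{\lambda_s}+O(\varepsilon^2),\qquad \Phi(n)=1+\alpha\,h(n)+O(\varepsilon^2),$$

$$h(n)=-\int\log|n\cdot k|\,\nu(k)\,dk+\text{const}.$$

*The constant makes $h$ of zero mean, and the expansion of $\Phi$ holds in each spherical harmonic. In particular*

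$$\overline{n_1n_2}=\frac{80\,\varepsilon\,(\lambda_s-6)}{s\,\lambda_s}+O(\varepsilon^2),\qquad \alpha=40\,\varepsilon-\frac s2\,\overline{n_1n_2}+O(\varepsilon^2). \tag{6}$$

By (5), pairs favour the extensional quadrants at every shear rate, in agreement with the simulations and experiments. Shear also weakens clustering, by an amount fixed by the anisotropy it creates. For weak shear $4\pi\nu=1-sk_1k_2/8+O(s^2)$, and the leading term becomes

$$\Phi\simeq1+\tfrac53\,S\tau_p\,n_1n_2 ,$$

which does not depend on $\kappa$. The shear-free value $\alpha=40\varepsilon$ is that of Bec et al. (2008). The inverse dependence of $\alpha$ on a Lyapunov exponent is familiar from weakly compressible flows (Falkovich, Fouxon & Stepanov 2002).

*Proof.* Take $p=-3+\beta$, with $\beta/\varepsilon$ in a compact subset of $(0,\infty)$. Write $\Lambda=\Lambda(p)$, and normalize $P_p$ so that $\Phi_p(n)=\int P_p(n,W)\,dW$ has unit mean. The main difficulty is to control the caustic tail of $P_p$, which is only marginally integrable. Steps 1–3 do this.

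For a function $T(R,Z)$ define

$$T^0(Z)=T(Z,Z),\qquad \mathcal JT=\int_0^\infty\big[T(Z-e^{-t}W,Z)-T^0(Z)\big]dt .$$

Then $L_0\mathcal JT=T^0-T$. For $u=u(Z)$ put $Gu=(Nu)^0$. If $u=|Z|^{\beta-3}\varphi(n)$, then

$$Gu=|Z|^{\beta-3}\big[G_0\varphi+\beta(sn_1n_2-6)\varphi+2\beta^2\varphi\big],\qquad G_0\varphi=4\Delta\varphi+\mathrm{div}(\varphi\,a). \tag{7}$$

The kernel of $G_0$ is spanned by $\tilde\nu(n)=\nu(n_2,n_1,n_3)>0$. Its range consists of the functions of zero mean.

*Step 1: two comparison functions.* Work in the cone $\theta\le25$, where $\theta=|W|^2/|Z|^2$, with either degree $l=-3\pm\beta$. For $u=|Z|^l\tilde\nu$ put $U=u+\varepsilon\mathcal JNu$. Then $LU=\varepsilon Gu+\varepsilon^2N\mathcal JNu$, so by (7)

$$U\asymp|Z|^l,\qquad |LU|\le C\varepsilon^2U .$$

Next put $b=|Z|^l\exp[\delta(\theta-20)/\varepsilon]$. We have $L_0\theta=-2\theta$ and $|\nabla_Z\theta|\le C\sqrt\theta/|Z|$. For a small fixed $\delta>0$ this gives $Lb\le(C-\delta\theta/\varepsilon)\,b$, and hence

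$$Lb\le-b+Ce^{-\delta/\varepsilon}|Z|^l .$$

Also $b\ge e^{\delta/\varepsilon}|Z|^l$ on $\theta=25$, while $b\le e^{-\delta/\varepsilon}|Z|^l$ for $\theta\le16$.

*Step 2: rough bounds on $\Lambda$.* Take $l=p$. The function $U-b$ is negative on the boundary of the cone and positive at $W=0$. It satisfies $L(U-b)\ge-C\varepsilon^2(U-b)$. At the interior maximum of $(U-b)/f_p$ we have $L(U-b)\le\Lambda\,(U-b)$. Hence $\Lambda\ge-C\varepsilon^2$. Convexity gives $\Lambda\le3$.

*Step 3: the tail.* We use the time-reversal symmetry behind the fluctuation relation of Fouxon & Horvai (2007). Let $\hat P(R,Z)$ be the value of $P_p$ at separation $R$ and velocity $-Z$. It has degree $-3-\beta$. Substitution in $L^*P_p=\Lambda P_p$, with Euler's identity, gives

$$L\hat P=(\Lambda+\beta)\hat P ,$$

and $\Lambda+\beta\ge\beta/2$ by Step 2.

We first bound $\hat P$ at a point $(R_0,Z_0)$ with $|Z_0|=1$ and $\theta=25$. For $|t|,|y|,|y'|<1$ evaluate $\hat P$ at

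$$R=Z_0+e^{-t}(R_0-Z_0)+\sqrt\varepsilon\,y',\qquad Z=Z_0+\sqrt\varepsilon\,y .$$

In these variables $L$ becomes

$$\partial_t+(y-y')\cdot\nabla_{y'}+\sqrt\varepsilon\,(AR)\cdot\nabla_y+d(R):\nabla_y\nabla_y ,$$

with $|R|$ bounded away from zero. This family satisfies (H) uniformly down to $\varepsilon=0$. By the normalization of $P_p$, we get $\hat P(R_0,Z_0)\le C\varepsilon^{-3}$.

Now take $l=-3-\beta$ and $\Theta=b+e^{-\delta/(2\varepsilon)}U$. Step 1 gives $(L-\Lambda-\beta)\Theta<0$ in the cone. So $\hat P/\Theta$ attains its maximum on the boundary, where it is at most $C\varepsilon^{-3}e^{-\delta/\varepsilon}$. Restricting to $\theta\le16$ and returning to the original variables, we find

$$P_p\le C\varepsilon^{-3}e^{-\delta/\varepsilon}\,|x|^{-3-\beta}\qquad\text{for }|W|\ge|Z|/4 . \tag{8}$$

Integration over $W$ costs only a factor $1/\beta$. The tail is therefore exponentially small, and we omit errors of that size below.

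*Step 4: averaging.* Let $\chi$ be a smooth cutoff of degree zero, equal to $1$ for $|W|\le|Z|/4$ and supported in $|W|<|Z|/2$. For smooth $T$ of degree $p$ on the latter set, put $[T]=\langle P_p,\chi T\rangle$. By (8), $[LT]=\Lambda[T]$. The choice $T=U$ gives $\Lambda=O(\varepsilon^2)$. Replacing $T$ by $\mathcal JT$ gives

$$[T]-[T^0]=\varepsilon[N\mathcal JT]-\Lambda[\mathcal JT].$$

Iterating once,

$$[T]=[T^0]+\varepsilon\,[(N\mathcal JT)^0]+O(\varepsilon^2). \tag{9}$$

For smooth $\varphi$ on $S^2$ let $u=|Z|^p\varphi$ and $\mu(\varphi)=[u]$. Since $Lu=\varepsilon Nu$, equations (7) and (9) yield

$$\mu(G_0\varphi)+\beta\,\mu\big((sn_1n_2-6)\varphi\big)+\varepsilon\,\mu(K\varphi)-\frac\Lambda\varepsilon\,\mu(\varphi)=O(\varepsilon^2). \tag{10}$$

Here $K\varphi$ is $(N\mathcal JNu)^0$ on the sphere, evaluated at degree $-3$.

We need the integral of $K\varphi$. We have $\mathcal JNu=-W_au_a+\tfrac12W_aW_bu_{ab}$, where

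$$u_a=A_{ia}\partial_iu+(\partial_ad_{ij})\,\partial_i\partial_ju,\qquad u_{ab}=\tfrac12(\partial_a\partial_bd_{ij})\,\partial_i\partial_ju .$$

Consequently

$$K\varphi=-(AZ)_au_a-2d_{ab}\,\partial_au_b+d_{ab}u_{ab}.$$

A divergence of degree $-3$ has zero integral over $S^2$, so we may integrate by parts. The first two terms integrate to zero, because $A^2=0$ and $\partial_id_{ij}=0$. With $\partial_a\partial_bd_{ij}=8\delta_{ab}\delta_{ij}-2\delta_{ai}\delta_{bj}-2\delta_{aj}\delta_{bi}$, the third gives

$$\int K\varphi=\tfrac12\sum_{a,b,i,j}(\partial_a\partial_bd_{ij})^2\int\varphi=240\int\varphi . \tag{11}$$

*Step 5: solution.* By (10), $\mu(G_0\varphi)=O(\varepsilon)$. By (9) with $T=u(R)$, $\int\varphi\,\Phi_p=\mu(\varphi)+O(\varepsilon)$. Every smooth function is a multiple of $\tilde\nu$ plus an element of the range of $G_0$. The normalization of $\Phi_p$ therefore gives $\mu(\varphi)=\int\varphi+O(\varepsilon)$.

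For $T=u(R)$ one finds $(N\mathcal JT)^0=-(AZ)\cdot\nabla u-\tfrac32\,d:\nabla\nabla u$, which is a divergence. So (9) improves to $\int\varphi\,\Phi_p=\mu(\varphi)+O(\varepsilon^2)$. With (11), equation (10) becomes

$$\int\Phi_p\,G_0\varphi=\int\Big[\frac\Lambda\varepsilon-240\,\varepsilon+\beta\,(6-sn_1n_2)\Big]\varphi+O(\varepsilon^2). \tag{12}$$

Taking $\varphi=\tilde\nu$ gives $\Lambda=\varepsilon\,(240\,\varepsilon-\beta\lambda_s)+O(\varepsilon^3)$. The sign change locates the root $\beta=\alpha$ as stated. At this root $\Phi_p=\Phi$, and

$$\int\Phi\,G_0\varphi=\alpha\int(6-\lambda_s-sn_1n_2)\,\varphi+O(\varepsilon^2).$$

The choice $\varphi=1$, for which $G_0\varphi=-3sn_1n_2$, gives (6). General $\varphi$ gives $\Phi=1+\alpha h+O(\varepsilon^2)$, where $h$ is the zero-mean solution of $G_0^*h=6-\lambda_s-sn_1n_2$.

It remains to identify $h$. On functions of $R\cdot k$, the operator $G^*=-(AR)\cdot\nabla_R+d(R):\nabla_R\nabla_R$ acts in the same way as $-(A^Tk)\cdot\nabla_k+d(k):\nabla_k\nabla_k$. The latter generates a diffusion whose direction has invariant density $\nu$, and it maps $\log|k|$ to $6-sk_1k_2$ on the unit sphere. Hence

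$$G^*\!\int\log|R\cdot k|\,\nu\,dk=\lambda_s$$

in the sense of distributions. Subtracting this from $G^*\log|R|=6-sn_1n_2$ gives the stated formula. ∎

The light-particle result now extends to finite inertia, including the range where caustics are frequent.

**Theorem 3.** *Fix $s\ne0$. There is a set $E_s$ of Stokes numbers, with finitely many points in any bounded interval, such that $\Psi_{2,-2}\ne0$ for $\varepsilon\notin E_s$. For these $\varepsilon$, every steady state satisfies*

$$\frac{g_{2,-2}(r)}{g_{00}(r)}\sim C\times\begin{cases}1,&D<3,\\ 1/\log(1/r),&D=3,\\ r^{D-3},&3<D<5,\end{cases}\qquad C\ne0 .$$

*The ADF becomes isotropic as $r\to0$ if and only if $D\ge3$.*

*Proof.* By Lemma 1, $\int k_1k_2\Psi\,dk$ is analytic in $\varepsilon$ on $(0,\infty)$. By (3) and Theorem 2 it tends to $-(\lambda_s-6)/s$ as $\varepsilon\to0$, and this is non-zero by (5). Its zeros are therefore isolated and do not accumulate at $0$. Since $\gamma_2\ne0$ for $-2<\alpha<3$, the rest follows from Theorem 1. ∎

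Both sides of the threshold occur. Theorem 2 gives $D<3$ for light particles, and Lemma 1 gives $D\to6$ for heavy particles with $\varepsilon^{1/3}s$ bounded.

## 4 Final comments

The two behaviours reported by Gualtieri et al. are, in this model, the two sides of one threshold. Anisotropy survives at vanishing separation precisely when the radial distribution function has a power-law singularity, apart from isolated Stokes numbers. Beyond the threshold the anisotropic sectors keep the exponent $D-3$ up to $D=5$. The decay of anisotropy can then be used to measure the phase-space dimension from particle positions alone, in a range where the radial distribution function has saturated.

Gualtieri et al. attributed the orientation to the anisotropy that shear imprints on the velocity fluctuations. The present results hold even when the fluctuations are isotropic at all scales. The direct action of the mean gradient on a pair is enough, because it is linear in the separation and so remains comparable to the fluctuating strain however close the particles are.

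The results have definite limits. They concern the white-in-time model, in which $\alpha$ is linear in a small Stokes number, whereas it is quadratic in time-correlated turbulence. The coefficients in Theorem 2 should therefore not be applied to Navier–Stokes data. The theorems describe every steady state, but we have not proved convergence to one from given initial data. Nor have we shown that $E_s$ is empty, or that $D$ exceeds $3$ at large inertia for every fixed shear. Extending the criterion to time-correlated flows is the natural next step.
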